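\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\correct}{\textsc{Correct}\xspace}
\newcommand{\inc}{\textsc{Incorrect}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\begin{document}

\title{Asynchronous Majority Dynamics in Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ agents in a network, each with an independent private signal that is correct with probability $1/2+\delta$. At each step a random agent announces the majority opinion of her neighbors, using her signal to break ties. Bahrani, Immorlica, Mohan, and Weinberg proved that this process stabilizes in a correct majority with high probability in preferential attachment trees and in balanced $M$-ary trees.

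We give a short proof of their theorem. It uses nothing about the network except that it is a tree, so it also proves their conjecture that the result holds in all trees. It shows as well that $O(n)$ steps suffice for all but an arbitrarily small fraction of agents to reach their final opinions.
\end{abstract}

\section{Introduction}

People who must choose between two options usually have a little evidence of their own, and can also see what their acquaintances have chosen. An engineer picking one of two software libraries may have tried both briefly, but will probably use the one that most of her teammates use. The group as a whole may have ample evidence for the better option. Whether that evidence survives all the copying depends on who observes whom.

\emph{Asynchronous majority dynamics}, introduced by Feldman, Immorlica, Lucier, and Weinberg~\cite{FILW}, is a simple model of this situation. Every agent has an independent signal, which is \correct with probability $1/2+\delta$ and \inc otherwise, and everyone starts out silent. Agents are then picked at random, one at a time. The chosen agent announces the opinion most common among her neighbors, or her signal if there is a tie.

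In a complete graph everybody repeats the first speaker, so the whole network is wrong with constant probability. In a line, blocks of both opinions survive forever, so there is no consensus. In trees, then, the natural goal is a \correct \emph{majority}. Bahrani, Immorlica, Mohan, and Weinberg~\cite{BIMW} proved that the process stabilizes in one with probability $1-o(1)$ in preferential attachment trees and in balanced $M$-ary trees of any degree. They conjectured the same for every tree. The aim of this paper is a simpler proof of their theorem.

\subsection{Our Results and Techniques}

We treat all trees at once, which removes the need to analyze either family.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1/2)$ and $\varepsilon>0$ there are constants $K$ and $n_0$ such that in every tree with $n\ge n_0$ nodes, with probability at least $1-\varepsilon$:
\begin{itemize}
\item At most $\varepsilon n$ nodes change their announcement after step $Kn$.
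\item At every step from $Kn$ on, at least $(1/2+\delta-\varepsilon)n$ announcements are \correct.
\end{itemize}
In particular, the process stabilizes in a \correct majority with probability $1-o(1)$, uniformly over trees with $n$ nodes.
\end{theorem}

This contains the main theorem of~\cite{BIMW}. It applies directly to balanced $M$-ary trees, however $M$ depends on $n$, and it applies to a preferential attachment tree once we condition on the tree. It also sharpens their bound of $O(n\ln n/\ln\ln n)$ steps, which refers to the time by which $n-o(n)$ nodes hold their final opinions.\footnote{It takes about $n\ln n$ steps just for every node to announce once.} By Theorem~\ref{thm:main}, any $\omega(n)$ steps are enough.

\paragraph*{Tools We Keep.} The overall plan comes from~\cite{BIMW}: show that there is a \correct majority at some early time, and that few nodes change afterwards. For the first half we also use their insight that a node of high degree is rarely wrong, and so makes its branches nearly independent. They need this over $n\ln n/\ln\ln n$ steps, which takes a recursive analysis of a node's successive announcements and a count of paths by the product of their degrees. We need it over only $O(n)$ steps, where Hoeffding's inequality and a crude count suffice.

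\paragraph*{New Tools.} The second half is different. Cut the tree into pieces of bounded size, each with at most two outgoing edges. A potential function supplies a time at which most pieces contain no node that wants to change. By Harris's inequality, every piece has probability at least $1/16$ of being protected from the outside at that time, \emph{whatever its size and degrees}. We repeat this with much larger pieces, then with larger ones still. A typical node thus gets many nearly uncorrelated chances to be frozen for good, and it needs only one.

This replaces the critical chains and nearly-finalized nodes of~\cite{BIMW}, their study of degrees, subtree sizes and diameters in preferential attachment trees, and their separate arguments for small and large $M$. Our constants are large, and we do not recover the explicit error rates of their intermediate results.

\subsection{Related Work}

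We mention only the closest work, and refer to~\cite{BIMW} for Bayesian, voter, and DeGroot dynamics.

\paragraph*{Asynchronous Majority Dynamics.} Feldman et al.~\cite{FILW} prove that sufficiently good expanders of bounded degree reach a \correct consensus. We borrow their method of bounding a variance conditionally on the order of announcements. We also use their potential argument, which is of a classical kind~\cite{GO}. Mohan and Pra{\l}at~\cite{MP} analyze binomial random graphs. We know of no other proof of the theorem of~\cite{BIMW}, and no earlier proof of their conjecture.

\paragraph*{Stable Structures.} Local patterns that can never be overturned are a familiar way to prove that such dynamics freeze. Examples include the blocks in a line described in~\cite{BIMW}, stable patterns in the hexagonal lattice~\cite{CNS}, and the stable nodes that Benjamini, Zakharov, and Zhukovskii~\cite{BZZ} find with constant probability for synchronous dynamics in perfect binary trees. Our sealed pieces play this role in an arbitrary tree.

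\section{Model and Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a tree with $n$ nodes, and let $N(v)$ be the set of neighbors of $v$. We write $+1$ for \correct, $-1$ for \inc, and $0$ for silence. The signals $X(v)\in\{\pm1\}$ are independent, with $\Pr[X(v)=1]=1/2+\delta$. All constants may depend on $\delta$, but never on $G$.

We run the process in continuous time. Every node has an independent Poisson clock of rate $1$, and the \emph{schedule} $S$ is the collection of all ring times. Let $C^t(v)$ be the announcement of $v$ at time $t$, with $C^0(v)=0$. When its clock rings, $v$ announces the sign of
\[
h^t(v)=\tfrac12X(v)+\sum_{u\in N(v)}C^t(u).
\]
This is the majority rule with ties broken by $X(v)$, and $|h^t(v)|\ge1/2$ always. Successive rings occur at independent uniform nodes, so the rings are exactly the \emph{steps} of the model of~\cite{FILW,BIMW}. A first announcement counts as a change.

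\subsection{Tools from Prior Work}

We use three published results. The first two are classical.
\begin{itemize}
\item \emph{Hoeffding's inequality}~\cite{Hoeffding}. For $\lambda>0$, a sum of $d$ independent variables in $[-1,1]$ falls at least $\lambda d$ below its mean with probability at most $e^{-\lambda^2d/2}$.
\item \emph{Harris's inequality}~\cite{Harris}. Increasing events $F_1,\dots,F_m$ determined by independent bits satisfy $\Pr[\bigcap_iF_i]\ge\prod_i\Pr[F_i]$.
\end{itemize}
The third is due to Mossel, Neeman, and Tamuz. Call $f$ \emph{odd} if $f(-x)=-f(x)$, and \emph{monotone} if it is nondecreasing in each coordinate.

\begin{theorem}[\cite{MNT}]\label{thm:odd}
Let $f:\{\pm1\}^n\to\{\pm1\}$ be odd and monotone. If the inputs are independent and each equals $1$ with probability $p\ge1/2$, then $\Pr[f=1]\ge p$.
\end{theorem}

Given $S$, induction on the rings shows that each $C^t(v)$ is an odd monotone function of the signals, as observed in~\cite{FILW}. It is identically $0$ before $v$ first announces, and takes values in $\{\pm1\}$ from then on. So Theorem~\ref{thm:odd} gives the following in every graph.

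\begin{fact}\label{fact:bias}
If $v$ has announced by time $t$, then $\Pr[C^t(v)=1\mid S]\ge1/2+\delta$. Consequently $\E[C^t(v)]\ge2\delta(1-e^{-t})$.
\end{fact}

\section{Key Concepts}\label{sec:concepts}

We first distinguish nodes that are content for the moment from nodes that will never change again.

\begin{definition}
A node $v$ is \emph{unhappy} at $t$ if $C^t(v)\ne\sign h^t(v)$. A set is \emph{quiet} at $t$ if it contains no unhappy node. A node is \emph{finalized} at $t$ if it never changes after $t$. We write $W^t$ for the set of nodes that are unhappy at $t$, and $L^t$ for the set of nodes that are not finalized at $t$.
\end{definition}

Only unhappy nodes can change, and a node becomes unhappy only when a neighbor changes. This gives:

\begin{fact}\label{fact:quiet}
If $A$ is quiet at $t$, then after $t$ no node of $A$ changes until some node outside $A$ with a neighbor in $A$ does.
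\end{fact}

Since a tree has few edges, a potential function shows that changes are few, and so unhappy nodes are usually rare.

\begin{lemma}\label{lem:quiet}
The process stabilizes with probability $1$. For every $T>0$ there is a time $t\in[T,2T]$ with $\E|W^t|\le3n/T$.
\end{lemma}

The next lemma says that a node of high degree sees a clear \correct majority for a long time. It is a weak version of a proposition of~\cite{BIMW}, with a margin added. Both lemmas are proved in Appendix~\ref{app:concepts}.

\begin{definition}
A node $x$ is \emph{safe through $t$} if $C^s(x)\ge0$ for all $s\le t$.
\end{definition}

\begin{lemma}\label{lem:safe}
There is a function $\theta$, with $\theta(D)\to0$ as $D\to\infty$, such that the following holds. If $\deg(x)\ge D$ and $1\le t\le D^4$, then with probability at least $1-\theta(D)$, the node $x$ is safe through $t$ and $\sum_{y\in N(x)}C^t(y)\ge\delta\deg(x)/2$.
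\end{lemma}

\section{Concentrating at a Fixed Time}\label{sec:lln}

In this section we give a law of large numbers for events that concern a bounded set of nodes at a bounded time. It will be used twice: to compare pieces of different sizes, and to obtain an initial majority.

\begin{definition}
A \emph{$k$-local system} consists of a fixed time $t\in[1,k]$, a fixed collection $\cA$ of disjoint connected sets of at most $k$ nodes each, and for each $A\in\cA$ an event $F_A$ determined by $(X(v),C^t(v))_{v\in A}$. Its \emph{fluctuation} at $v$ is
\[
Z(v)=\mathbf 1_{F_A}-\Pr[F_A\mid S]\quad\text{if }v\in A\in\cA,
\]
and $Z(v)=0$ if $v$ lies in no member of $\cA$.
\end{definition}

\begin{proposition}\label{prop:lln}
For all $k\ge1$ and $\eta>0$ there is an $\ell(k,\eta)$ such that for every tree, every $k$-local system, and every fixed set $U$ of at least $\ell(k,\eta)$ nodes,
\[
\E\Big|\sum_{v\in U}Z(v)\Big|\le\eta|U|.
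\]
\end{proposition}

The proof, in Appendix~\ref{app:lln}, is a coarse form of the three-way split in~\cite{BIMW}. A long path cannot be crossed by time $k$. A path through a node of high degree is blocked by Lemma~\ref{lem:safe}. Only boundedly many other paths start at any given node.

\section{Finalizing Quickly}\label{sec:final}

In this section we show that most nodes finalize within constant time, that is, within $O(n)$ steps.

\begin{theorem}\label{thm:final}
For every $\varepsilon>0$ there is a $T$ such that $\E|L^T|\le\varepsilon n$ in every tree.
\end{theorem}

By Fact~\ref{fact:quiet}, a quiet set can be disturbed only through its boundary. We therefore look at sets whose boundary is small enough to be defended with constant probability.

\begin{definition}
A \emph{piece} is a connected set $A$ joined to the rest of $G$ by at most two edges, which have different endpoints in $A$. These endpoints are its \emph{gates}. If $|A|\ge2$, fix a neighbor $a'\in A$ of each gate $a$. We say that $A$ is \emph{sealed} at $t$ if every gate $a$ satisfies
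\begin{equation}\label{eq:seal}
C^t(a')\ge0\qquad\text{and}\qquad\tfrac12X(a)+\sum_{u\in(N(a)\cap A)\setminus\{a'\}}C^t(u)>0.
\end{equation}
\end{definition}

The idea is that $a'$ cancels the one outside neighbor of $a$, and the remaining votes favor \correct.

\begin{lemma}\label{lem:seal}
Let $A$ be a piece with $|A|\ge2$. Then $\Pr[A\text{ is sealed at }t\mid S]\ge1/16$. If $A$ is both quiet and sealed at $t$, then all its nodes are finalized at $t$.
\end{lemma}

\begin{proof}
Fix $S$. There are at most four conditions in~\eqref{eq:seal}, and each is increasing in the signals. The first kind has probability at least $1/2$ by Fact~\ref{fact:bias}. So does the second, by Theorem~\ref{thm:odd} applied to the sign of its left side. Harris's inequality gives the bound $1/16$.

Now let $A$ be quiet and sealed at $t$, and let $a$ be a gate. Silent nodes are unhappy, so $C^t(a')=1$. Hence $h^s(a)>0$ at $s=t$ and for as long as $A$ is unchanged, whatever the outside neighbor of $a$ announces. So no gate becomes unhappy while $A$ is unchanged. Neither does any other node of $A$, since all its neighbors lie in $A$. Thus no node of $A$ can be the first to change.
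\end{proof}

Next, we need enough pieces. Lemma~\ref{lem:cut} is a standard way to cut up a tree (compare~\cite{Frederickson}). Lemma~\ref{lem:cover} uses it to place almost every unfinalized node in a \emph{large} quiet piece. Small pieces can account for many nodes, as in a star, but then most of them hang from nodes of high degree that have already finalized. Both proofs are in Appendix~\ref{app:final}.

\begin{lemma}\label{lem:cut}
For every integer $m\ge1$ there is a set $B$ of at most $4n/m$ nodes such that every component of $G-B$ is a piece with at most $m$ nodes.
\end{lemma}

\begin{lemma}\label{lem:cover}
For all $\ell\ge2$ and $\eta>0$ there is a $k$ such that every tree has a fixed time $t\in[1,k]$ and a fixed collection $\cA$ of disjoint pieces, with sizes in $[\ell,k]$, satisfying the following. Call a node of $L^t$ \emph{missed} if it lies in no member of $\cA$ that is quiet at $t$. Then the expected number of missed nodes is at most $\eta n$.
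\end{lemma}

A node that stays unfinalized and is never missed must be unlucky at every scale. Its luck at different scales is nearly uncorrelated on average, because a large piece is sealed or not as a whole, while the fluctuations of the smaller pieces average out over it.

\begin{proof}[Proof of Theorem~\ref{thm:final}]
Let $J=\lceil1024/\varepsilon\rceil$ and $\ell_1=2$. For $j=1,\dots,J$, apply Lemma~\ref{lem:cover} with $\ell_j$ and $\eta=\varepsilon/(2J)$ to get $k_j$, $t_j$ and $\cA_j$, and put $\ell_{j+1}=\max\{\ell_j,\ell(k_j,1/J)\}$. Let $T=\max_jk_j$, which does not depend on $G$.

The events ``$A$ is sealed at $t_j$,'' for $A\in\cA_j$, form a $k_j$-local system. Let $Z_j$ be its fluctuation. Then $|Z_j|\le1$, and $Z_j$ is constant on each $A\in\cA_j$ and zero elsewhere. If $i<j$, each $A\in\cA_j$ has at least $\ell(k_i,1/J)$ nodes, so Proposition~\ref{prop:lln} gives
\[
\sum_v\E[Z_i(v)Z_j(v)]\le\sum_{A\in\cA_j}\E\Big|\sum_{v\in A}Z_i(v)\Big|\le\frac nJ.
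\]
Therefore
\begin{equation}\label{eq:second}
\sum_v\E\Big[\Big(\sum_{j=1}^JZ_j(v)\Big)^2\Big]\le Jn+J(J-1)\frac nJ\le2Jn.
\end{equation}

Suppose that $v\in L^T$ is missed at none of the $J$ scales. For each $j$ we have $v\in L^{t_j}$, so $v$ lies in a member of $\cA_j$ that is quiet at $t_j$. By Lemma~\ref{lem:seal}, that piece is not sealed at $t_j$, and $Z_j(v)\le-1/16$. Hence $(\sum_jZ_j(v))^2\ge J^2/256$. By~\eqref{eq:second}, the expected number of such nodes is at most $512n/J\le\varepsilon n/2$. The expected number of nodes missed at some scale is at most $J\eta n=\varepsilon n/2$.
\end{proof}

\section{Wrapping Up}\label{sec:wrapup}

It remains to check that the majority is \correct at the time given by Theorem~\ref{thm:final}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=\varepsilon/3$. By Theorem~\ref{thm:final}, choose an integer $T\ge1$ with $\E|L^T|\le\gamma^2n$. The singletons $\{v\}$, with the events $C^T(v)=1$, form a $T$-local system. For $n\ge\ell(T,\gamma^2)$, its fluctuation satisfies $\E|\sum_vZ(v)|\le\gamma^2n$. The number of steps by time $T$ is Poisson with mean $Tn$. So for large $n$, by Markov's and Chebyshev's inequalities, the following all hold with probability at least $1-3\gamma$:
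\[
|L^T|\le\gamma n,\qquad\Big|\sum_vZ(v)\Big|\le\gamma n,\qquad\text{step $2Tn$ occurs after time $T$.}
\]
Every node outside $L^T$ has announced by $T$. By Fact~\ref{fact:bias}, the number of \correct announcements at $T$ is then
\[
\sum_v\Pr[C^T(v)=1\mid S]+\sum_vZ(v)\ge(1/2+\delta)(1-\gamma)n-\gamma n\ge(1/2+\delta-2\gamma)n.
\]
At most $\gamma n$ of these ever change. This proves both bullets with $K=2T$. The last claim follows because the process stabilizes (Lemma~\ref{lem:quiet}) and $\varepsilon\in(0,\delta)$ is arbitrary.
\end{proof}

\appendix

\section{Deferred Proofs From Section~\ref{sec:concepts}}\label{app:concepts}

\begin{proof}[Proof of Lemma~\ref{lem:quiet}]
The potential
\[
\sum_{\{u,v\}\in E}C^t(u)C^t(v)+\tfrac12\sum_vX(v)C^t(v)
\]
starts at $0$ and never exceeds $3n/2$. A change at $v$ raises it by at least $|h^t(v)|\ge1/2$. So there are at most $3n$ changes. Every clock rings infinitely often, so no node is unhappy after the last change. Finally, each unhappy node changes at rate $1$, so $\int_0^\infty\E|W^t|\,dt\le3n$. Averaging over $[T,2T]$ gives the required $t$.
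\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Let $d=\deg(x)$. As in~\cite{BIMW}, we compare $C$ with the process $\widehat C$ run on $G-x$ with the same clocks and signals. Call a time $s$ \emph{bad} if
\[
\sum_{y\in N(x)}\widehat C^s(y)\le\delta(1-e^{-s})d.
\]
The terms are independent, since they come from different components of $G-x$. Each has mean at least $2\delta(1-e^{-s})$ by Fact~\ref{fact:bias}. If $s\ge d^{-1/3}$, then $1-e^{-s}\ge d^{-1/3}/2$, and by Hoeffding's inequality $s$ is bad with probability at most $q_d=\exp(-\delta^2d^{1/3}/8)$.

The clock of $x$ is independent of $\widehat C$. So the expected number of its rings at bad times in $[0,t]$ is $\int_0^t\Pr[s\text{ is bad}]\,ds\le d^{-1/3}+d^4q_d$. Put
\[
\theta(D)=\sup_{d\ge D}\big(d^{-1/3}+(d^4+1)q_d\big),
\]
which tends to $0$. With probability at least $1-\theta(D)$, there is no such ring and $t$ is not bad.

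On this event, induction on the rings shows that $C^s(x)\ge0$ and $C^s(v)\ge\widehat C^s(v)$ for all $v\ne x$ and $s\le t$. Indeed, a ring at $v\ne x$ preserves these inequalities because the update rule is monotone. At a ring of $x$, its neighbors' announcements sum to a positive integer, so $x$ announces $+1$. Thus $x$ is safe through $t$. Since $t\ge1$ is not bad, we also get $\sum_{y\in N(x)}C^t(y)\ge\delta(1-e^{-1})d\ge\delta d/2$.
\end{proof}

\section{Deferred Proofs From Section~\ref{sec:lln}}\label{app:lln}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Choose an integer $r\ge\max\{k,2\}$ so large that $\beta=\max\{2k^r/r!,\theta(r)\}$ is at most $\eta^2/6$. Let $v\in A$ and $v'\in A'$ for distinct $A,A'\in\cA$, so that
\[
\E[Z(v)Z(v')]=\E\big[\Cov(\mathbf 1_{F_A},\mathbf 1_{F_{A'}}\mid S)\big].
\]
Let $P$ be the shortest path from $A$ to $A'$, endpoints included. Every path from $A$ to $A'$ contains $P$. In the first two cases below we modify the process, keeping the same clocks and signals.

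\emph{Case One: $P$ has at least $2r$ nodes.} Delete an edge of $P$ with at least $r$ nodes of $P$ on each side. A difference between the two processes can start only at an endpoint of this edge, and spreads to a neighbor only when that neighbor rings. To reach $A$ or $A'$ by time $t$, it therefore needs $r$ given nodes on that side of $P$ to ring in order during $[0,t]$. This has probability at most $2t^r/r!\le\beta$ in total.

\emph{Case Two: $P$ contains a node $x$ of degree at least $r$.} Make $x$ announce $+1$ whenever it rings. By Lemma~\ref{lem:safe}, this alters nothing up to time $t$, except with probability $\theta(r)\le\beta$. Given $S$, each component of $G-x$ now evolves as a function of its own signals, and no component meets both $A$ and $A'$.

In either case, given $S$, the modified versions of $F_A$ and $F_{A'}$ depend on disjoint sets of signals, so their conditional covariance is $0$. Altering two indicators on an event of probability $p$ moves their covariance by at most $3p$. Averaging over $S$, we get $\E[Z(v)Z(v')]\le3\beta$.

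\emph{Case Three: all other pairs.} Fix $v\in A$. At most $kr^{2r}$ paths start in $A$ and consist of fewer than $2r$ nodes, all of degree less than $r$. The end of such a path determines $A'$. So, including the nodes of $A$ itself, at most $R=k+k^2r^{2r}$ nodes $v'$ remain. For these we use $|Z(v)Z(v')|\le1$.

Nodes in no member of $\cA$ contribute nothing. Summing over pairs,
\[
\E\Big[\Big(\sum_{v\in U}Z(v)\Big)^2\Big]\le3\beta|U|^2+R|U|\le\eta^2|U|^2
\]
whenever $|U|\ge\ell(k,\eta):=2R/\eta^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Deferred Proofs From Section~\ref{sec:final}}\label{app:final}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
If $n\le m$, take $B=\emptyset$. Otherwise root $G$. While more than $m$ nodes remain, pick a deepest node whose remaining subtree has more than $m$ nodes, put it in $B$, and discard that subtree. This selects at most $n/m$ nodes, and every component of $G-B$ has at most $m$ nodes.

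Let $H$ be the smallest subtree of $G$ containing $B$. Its leaves lie in $B$, so fewer than $|B|$ nodes have degree at least $3$ in $H$. Add them to $B$. Now $H$ is a union of $|B|-1$ edge-disjoint paths, each with both ends in $B$ and no inner node in $B$. For each of these paths with exactly one inner node, add that node to $B$. Each of the two additions at most doubles $|B|$, so $|B|\le4n/m$.

A component of $G-B$ that avoids $H$ hangs from $H$ by a single edge. Any other component consists of the two or more inner nodes of one of the paths, together with the subtrees hanging from them. Its only outgoing edges are the first and last edges of that path. In both cases it is a piece.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $D\ge2$ be a large integer and put $k=2D^3$. Take $B$ from Lemma~\ref{lem:cut} with $m=D^2$, and $t\in[D^3,2D^3]$ from Lemma~\ref{lem:quiet}. Then
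\begin{equation}\label{eq:sizes}
|B|\le4n/D^2\qquad\text{and}\qquad\E|W^t|\le3n/D^3.
\end{equation}
Below, ``component'' means a component of $G-B$, and ``quiet'' means quiet at $t$. Let $\cA$ consist of the components with at least $\ell$ nodes. A missed node lies in $B$, in a component that is not quiet, or in a quiet component with fewer than $\ell$ nodes. In the last case, Fact~\ref{fact:quiet} shows that the component is adjacent to a node of $B\cap L^t$. So the number of missed nodes is at most
\begin{equation}\label{eq:missed}
|B|+D^2|W^t|+\ell\sum_{x\in B\cap L^t}\deg(x).
\end{equation}

To bound the sum, call a neighbor $y$ of $x\in B$ \emph{loyal} to $x$ if it lies in a quiet component whose only outgoing edge is $\{x,y\}$. By Fact~\ref{fact:quiet}, after time $t$ a loyal neighbor cannot change before $x$ does. Let $b(x)$ be the number of neighbors not loyal to $x$. Then
\[
\sum_{x\in B}b(x)\le2|B|+|W^t|.
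\]
Indeed, replace each component with two outgoing edges by a single edge, and discard the other components. This leaves a forest on $B$, whose edges account for at most $2|B|$ pairs $(x,y)$. Every other pair counted on the left is the only outgoing edge of a component that meets $W^t$.

Call $x\in B$ \emph{strong} if $C^t(x)=1$ and $\sum_{y\in N(x)}C^t(y)\ge\delta\deg(x)/2$. For a strong node to change, this sum must first fall to $0$ or below, and until $x$ changes it can fall by at most $2b(x)$. So every strong node in $L^t$ has $\deg(x)\le4b(x)/\delta$. By Lemma~\ref{lem:safe}, a node of $B$ of degree at least $D$ fails to be strong with probability at most $\theta(D)+e^{-D}$, where the last term bounds the chance that it has not announced by $t$. We count separately the nodes of degree less than $D$, the other nodes that are not strong, and the strong nodes. Since the degrees in $G$ sum to less than $2n$,
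\[
\E\sum_{x\in B\cap L^t}\deg(x)\le D|B|+2n\big(\theta(D)+e^{-D}\big)+\frac4\delta\big(2|B|+\E|W^t|\big).
\]
By~\eqref{eq:sizes}, the expectation of~\eqref{eq:missed} divided by $n$ tends to $0$ as $D\to\infty$, uniformly in $G$. Choose $D$ so that it is at most $\eta$.
\end{proof}

\end{document}
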